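\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\ee}{\boldsymbol{e}}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\HH}{\boldsymbol{H}}
\newcommand{\VV}{\boldsymbol{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[From Cahn-Hilliard-Brinkman to Cahn-Hilliard-Hele-Shaw]
{A short proof of the vanishing viscosity estimate for the Cahn-Hilliard-Brinkman system}
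\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Cahn-Hilliard-Brinkman system with viscosity $\nu$ and no-slip boundary condition in a planar domain. We give a short proof of the estimate of Bosia, Conti and Grasselli, by which the squared distance from the solution of the Cahn-Hilliard-Hele-Shaw system is of order $\nu^{1/2}$. After the velocity is eliminated, one product inequality shows that solutions are stable at the energy level, uniformly in $\nu\geq0$. The rate then comes from a linear estimate for the Stokes resolvent. The proof needs no higher-order bound on the viscous solutions, and it accounts for the slip of the limit velocity along the boundary.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Brinkman's equation \cite{Br} adds a viscous term to Darcy's law. Coupled with a convective Cahn-Hilliard equation, it describes the separation of two incompressible fluids in a porous medium $\Omega\subset\R^2$. If $\phi$ is the phase field, $\uu$ the velocity and $p$ the pressure, and the inessential constants are set to one, the model reads
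\begin{align}
\label{S1}
&\partial_t\phi+\uu\cdot\nabla\phi=\Delta\mu,\qquad \mu=-\Delta\phi+f(\phi),\\
\label{S2}
&-\nu\Delta\uu+\eta\uu=-\nabla p-\phi\nabla\mu,\qquad \nabla\cdot\uu=0,
\end{align}
in $\Omega\times(0,T)$. Here $\eta>0$ is fixed and $f$ is the derivative of a double well potential. For $\nu>0$ this is the Cahn-Hilliard-Brinkman (CHB) system, and for $\nu=0$ it is the Cahn-Hilliard-Hele-Shaw (CHHS) system. On $\partial\Omega$, with outward normal $\nn$, one imposes
\begin{equation}
\label{BC}
\partial_{\nn}\phi=\partial_{\nn}\mu=0,\qquad
\uu=\mathbf{0}\ \text{ if }\nu>0,\qquad \uu\cdot\nn=0\ \text{ if }\nu=0.
\end{equation}

Strong solutions of CHHS were constructed in \cite{LTZ}. Bosia, Conti and Grasselli \cite{BCG} studied the well-posedness and the long-time behavior of CHB, and its limit as $\nu\to0$. For such limits in tumor growth models see \cite{EG,KS}. The result of \cite{BCG} that concerns us is Theorem~2.12, called the main result in the last section of that paper. It bounds the squared distance between the solutions of the two systems by $C\nu^{1/2}$, plus the contribution of the initial data.

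The argument in \cite{BCG} first derives $H^2$ bounds for $\phi$ and $\mu$ which are uniform in $\nu$. It then tests the difference of the two momentum equations with the difference of the velocities. In the arXiv version, to which our references are made, this step treats the Darcy velocity as vanishing on $\partial\Omega$, whereas only its normal component need vanish (see Remark~\ref{r:slip}). Della Porta and Grasselli pointed out the same oversight in their work on the nonlocal model. They repaired it there without boundary correctors, at the price of a different rate \cite{DG}.

The goal of this note is a short and complete proof of the estimate. It rests on three observations.
\begin{enumerate}
\item The velocity equals $K_\nu(-\Delta\phi\,\nabla\phi)$, where $K_\nu$ is a Stokes resolvent of norm at most $1/\eta$. The potential does not appear in this formula.
\item In two dimensions the energy estimate alone controls this quadratic expression. Hence two solutions with different viscosities can be compared directly, and the only source of error is $K_\nu-K_0$ applied to the force of the \emph{limit} solution.
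\item That error is bounded by one integration by parts, once the limit velocity is known to lie in $L^2(0,T;H^1)$. This follows from a gain of half a derivative on $\phi$, which is linear in $\phi$ for given $\uu$.
\end{enumerate}
Thus we need no bound on the CHB solutions beyond the energy, no cancellation between the two equations in the difference estimate, and no corrector. As a by-product, the CHB data need only be bounded in $H^1$.

Several ingredients have precedents. For $\nu=0$, the velocity was eliminated through the Leray projection by Giorgini, Grasselli and Wu \cite{GGW}. Giorgini \cite{Gi} proved the uniqueness of weak CHHS solutions in two dimensions for the quartic potential, and also used the standard vorticity bound for Darcy's law which appears below. The linear Lemma~\ref{l:res} is a variant of the boundary layer estimates of Mardal, Tai and Winther \cite{MTW}, and we claim no novelty for it. For the Brinkman boundary layer in a convection problem see \cite{KTW}.

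The paper is organized as follows. Section~\ref{s:prel} contains the statements and the classical inequalities that we use. The a priori bounds are in Section~\ref{s:basic} and the stability estimate is in Section~\ref{s:stab}. The proof of the theorem is completed in Section~\ref{s:limit}. Section~\ref{s:wp}, which that proof does not use, checks that the solutions being compared exist and are unique.

\section{Preliminaries and main results}
\label{s:prel}

\subsection*{Assumptions on $F$ and $f$}
Let $f\in\mathcal C^1(\R)$ and $F(s)=\int_0^sf(y)\,\dd y$. As in \cite[Theorem~2.12]{BCG}, we assume that
\begin{equation}
\label{Hf}
F(s)\geq-c,\qquad |f'(s)-f'(r)|\leq c|s-r|(1+|s|+|r|),\qquad\forall r,s\in\R.
\end{equation}
In particular $f'$, $f$ and $F$ have at most quadratic, cubic and quartic growth, respectively.

\subsection*{Functional spaces}
The domain $\Omega\subset\R^2$ is bounded and connected, and it is either smooth or a convex polygon. We write $\|\cdot\|$ for the norm of $H=L^2(\Omega)$, $\|\cdot\|_r$ for the norm of $H^r(\Omega)$, $\la\cdot,\cdot\ra$ for scalar products and dualities, and $\la a\ra$ for the mean of $a$.

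Let $A=-\Delta$ be the Neumann Laplacian in $H$, and let $\Pi_n$ be the orthogonal projection onto the span of its first $n$ eigenfunctions, constants included. For $s>0$ we set
$$V^s=D(A^{s/2}),\qquad |a|_s=\|A^{s/2}a\|.$$
Thus $V^1=H^1(\Omega)$, with dual $V^{-1}$, and $|a|_1$, $|a|_2$, $|a|_3$ are the $L^2$ norms of $\nabla a$, $\Delta a$, $\nabla\Delta a$. We use without mention that, for $0<r<s$ and $0\leq\theta\leq1$,
$$|a|_r\leq c|a|_s,\qquad |a|_{(1-\theta)r+\theta s}\leq|a|_r^{1-\theta}|a|_s^\theta .$$

The spaces $\HH$ and $\VV$ are the closures, in $L^2$ and in $H^1$, of the smooth compactly supported divergence free fields. Let $P$ be the orthogonal projection onto $\HH$ and $S=-P\Delta$ the Stokes operator. We set
$$K_\nu=(\eta+\nu S)^{-1}P\quad(\nu>0),\qquad K_0=\eta^{-1}P.$$
Since $S\geq0$, all these operators have norm at most $1/\eta$ in $L^2$.

\subsection*{Notation}
The constant $c$ depends only on $\Omega$, $\eta$ and $f$. The constant $C$ may also depend on $T$ and on the bound $R$ in the statement at hand. Neither depends on $\nu$.

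\subsection{Statement of the main results}
We use one notion of solution for both systems.

\begin{definition}
\label{d:sol}
Let $\nu\geq0$. A pair $(\phi,\uu)$ is a \emph{solution} of \eqref{S1}-\eqref{BC} with viscosity $\nu$ if
$$\phi\in\mathcal C([0,T];V^1)\cap L^2(0,T;V^3)\cap H^1(0,T;V^{-1}),\qquad \uu\in L^2(0,T;\HH),$$
with $\uu\in L^2(0,T;\VV)$ when $\nu>0$, and if, for almost every $t$ and with $\mu=A\phi+f(\phi)$,
\begin{align}
\label{W1}
&\la\partial_t\phi,w\ra+\la\uu\cdot\nabla\phi,w\ra+\la\nabla\mu,\nabla w\ra=0,&&\forall w\in V^1,\\
\label{W2}
&\nu\la\nabla\uu,\nabla\vv\ra+\eta\la\uu,\vv\ra=-\la\phi\nabla\mu,\vv\ra,&&\forall\vv\in\VV.
\end{align}
The first term in \eqref{W2} is absent if $\nu=0$. A solution is \emph{strong} if, in addition, $\phi\in L^2(0,T;V^4)\cap H^1(0,T;H)$.
\end{definition}

This covers the weak CHB solutions of \cite{BCG}, for which $\phi\uu\in L^2(0,T;L^2)$ and hence $\partial_t\phi\in L^2(0,T;V^{-1})$. Taking $w=1$ shows that $\la\phi(t)\ra$ is constant. A strong solution is continuous in $V^2$, so its initial datum lies in $V^2$.

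\begin{theorem}
\label{t:main}
Let $\eta>0$ and let $f$ satisfy \eqref{Hf}. Let $\nu>0$, $\phi_0^\nu\in V^1$ and $\phi_0\in V^2$, with
$$\la\phi_0^\nu\ra=\la\phi_0\ra,\qquad\|\phi_0^\nu\|_1\leq R,\qquad\|\phi_0\|_2\leq R.$$
Let $(\phi_\nu,\uu_\nu)$ be a solution of CHB with viscosity $\nu$ and datum $\phi_0^\nu$, and let $(\phi,\uu)$ be a strong solution of CHHS with datum $\phi_0$. Then, for all $t\in[0,T]$,
\begin{equation}
\label{main}
\|\phi_\nu(t)-\phi(t)\|_1^2+\int_0^t\|\uu_\nu-\uu\|^2\,\dd y\leq C\|\phi_0^\nu-\phi_0\|_1^2+C\nu^{1/2}.
\end{equation}
In particular, if $\phi_0^\nu=\phi_0$, then $\phi_\nu\to\phi$ in $L^\infty(0,T;H^1(\Omega))$ as $\nu\to0$.
\end{theorem}

This contains \cite[Theorem~2.12]{BCG}, where $\phi_0^\nu$ is bounded in $H^2(\Omega)$ as well. The solutions in the theorem are provided by the following result.

\begin{proposition}
\label{p:wp}
Assume \eqref{Hf}. If $\nu>0$, every datum in $V^1$ gives rise to a unique solution. If $\nu=0$, every datum in $V^2$ gives rise to a unique solution, and this solution is strong.
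\end{proposition}

\subsection{Basic inequalities}
We quote four classical linear facts, valid for both kinds of domain. They are the $H^2$ regularity of the Neumann problem \cite{Gr} and of the Stokes problem \cite{KO,Te}, the div-curl inequality \cite[Section~I.3]{GR}, and the trace inequality \cite[Theorem~1.5.1.10]{Gr}:
\begin{align}
\label{neu}
&V^2=\{a\in H^2(\Omega):\partial_{\nn}a=0\},&&\|\nabla a\|_1\leq c|a|_2,\\
\label{sto}
&D(S)=H^2(\Omega)^2\cap\VV,&&\|\vv\|_2\leq c\|S\vv\|,\\
\label{rot}
&\ww\in\HH,\ \curl\ww\in H\ \Rightarrow\ \ww\in H^1(\Omega)^2,&&\|\ww\|_1\leq c(\|\ww\|+\|\curl\ww\|),\\
\label{tra}
&a\in H^1(\Omega),&&\|a\|_{L^2(\partial\Omega)}^2\leq c\|a\|\|a\|_1.
\end{align}
By interpolation, \eqref{neu} and the embedding $H^{1/2}(\Omega)\subset L^4(\Omega)$ give
\begin{equation}
\label{L4}
\|a-\la a\ra\|_{L^4}\leq c|a|_{1/2},\qquad\|\nabla a\|_{L^4}\leq c|a|_{3/2}.
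\end{equation}

\section{Basic estimates}
\label{s:basic}

\subsection{The nonlinear terms}
Set $B(a,b)=(Aa)\nabla b$. By \eqref{L4},
\begin{equation}
\label{B}
\|B(a,b)\|\leq c|a|_{5/2}|b|_{3/2}\leq c\big(|a|_3|b|_1\big)^{3/4}\big(|a|_1|b|_3\big)^{1/4}.
\end{equation}
The projection $P$ annihilates $\nabla(\phi\mu)$ and $f(\phi)\nabla\phi=\nabla F(\phi)$. Hence \eqref{W2} is equivalent to
\begin{equation}
\label{u}
\uu=K_\nu(\mu\nabla\phi)=K_\nu B(\phi,\phi).
\end{equation}

\begin{lemma}
Let $a,b\in V^2$ with $\|a\|_1,\|b\|_1\leq R$. Then $f(a)\in V^2$ and
\begin{align}
\label{f1}
|f(a)-f(b)|_1&\leq C\big(|a-b|_2+|b|_2\|a-b\|_1\big),\\
\label{f2}
|f(a)|_2&\leq C|a|_3\qquad\text{if }a\in V^3.
\end{align}
\end{lemma}

\begin{proof}
Since $H^1(\Omega)\subset L^q(\Omega)$ for all $q<\infty$, assumption \eqref{Hf} gives $\|f'(a)\|_{L^4}\leq C$ and $\|f'(a)-f'(b)\|_{L^4}\leq C\|a-b\|_1$. Then \eqref{f1} follows from \eqref{L4} and
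$$\nabla[f(a)-f(b)]=f'(a)\nabla(a-b)+[f'(a)-f'(b)]\nabla b.$$
The chain rule for Lipschitz functions gives $|\nabla f'(a)|\leq c(1+|a|)|\nabla a|$. Therefore $\nabla f(a)=f'(a)\nabla a$ lies in $H^1$ and has zero normal trace, that is, $f(a)\in V^2$. Moreover,
$$|f(a)|_2\leq C\big(\|Aa\|_{L^4}+\|\nabla a\|_{L^6}^2\big)\leq C\big(|a|_3+|a|_2^2\big)\leq C|a|_3.\qedhere$$
\end{proof}

\subsection{Energy estimates}

\begin{lemma}
Any solution with $\nu\geq0$ and $\|\phi(0)\|_1\leq R$ satisfies
\begin{equation}
\label{en}
\sup_{[0,T]}\|\phi\|_1^2+\int_0^T\big(|\phi|_3^2+|\mu|_1^2+\nu\|\nabla\uu\|^2+\|\uu\|^2\big)\,\dd t\leq C.
\end{equation}
\end{lemma}

\begin{proof}
Let $E(\phi)=\frac12|\phi|_1^2+\la F(\phi),1\ra$. We have $\ddt E(\phi)=\la\partial_t\phi,\mu\ra$. Indeed, the time-integrated form of this identity holds for $\Pi_n\phi$, and it passes to the limit by \eqref{f1}. Taking $w=\mu$ in \eqref{W1} and using \eqref{u}, we get
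$$\ddt E(\phi)+|\mu|_1^2+\nu\|\nabla\uu\|^2+\eta\|\uu\|^2=0.$$
Since $F\geq-c$, $E(\phi(0))\leq C$ and the mean is conserved, this bounds all the terms in \eqref{en} except $|\phi|_3^2$. For that one, \eqref{f1} with $b=0$ gives
$$|\phi|_3\leq|\mu|_1+C|\phi|_2\leq|\mu|_1+\tfrac12|\phi|_3+C.\qedhere$$
\end{proof}

\subsection{A higher-order estimate for $\nu=0$}

\begin{lemma}
\label{l:H1}
Any strong solution of CHHS with $\|\phi(0)\|_2\leq R$ satisfies
$$\int_0^T\|\uu\|_1^2\,\dd t\leq C.$$
\end{lemma}

\begin{proof}
Take $w=A^{3/2}\phi$ in \eqref{W1}. By \eqref{L4} and \eqref{f2},
\begin{align*}
\frac12\ddt|\phi|_{3/2}^2+|\phi|_{7/2}^2
&\leq|f(\phi)|_{3/2}|\phi|_{7/2}+\|\uu\|\|\nabla\phi\|_{L^4}\|A^{3/2}\phi\|_{L^4}\\
&\leq C\big(|\phi|_3+\|\uu\||\phi|_{3/2}\big)|\phi|_{7/2}.
\end{align*}
Young's inequality, Gronwall's lemma and \eqref{en} yield
\begin{equation}
\label{half}
\sup_{[0,T]}|\phi|_{3/2}^2+\int_0^T|\phi|_{7/2}^2\,\dd t\leq C.
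\end{equation}
By \eqref{u}, the field $\eta\uu-B(\phi,\phi)$ is a gradient. Thus $\eta\curl\uu=\nabla A\phi\times\nabla\phi$, and \eqref{L4} gives $\|\curl\uu\|\leq c|\phi|_{7/2}|\phi|_{3/2}$. The claim follows from \eqref{rot}, \eqref{en} and \eqref{half}.
\end{proof}

\section{Continuous dependence on the datum and on the viscosity}
\label{s:stab}

The next result uses no bound other than the energy estimate.

\begin{proposition}
\label{p:stab}
For $i=1,2$, let $(\phi_i,\uu_i)$ be a solution with viscosity $\nu_i\geq0$ and $\|\phi_i(0)\|_1\leq R$. Assume that $\la\phi_1(0)\ra=\la\phi_2(0)\ra$, and set
$$\psi=\phi_1-\phi_2,\qquad\bar\uu=\uu_1-\uu_2,\qquad\ee=(K_{\nu_1}-K_{\nu_2})B(\phi_2,\phi_2).$$
Then, for all $t\in[0,T]$,
$$\|\psi(t)\|_1^2+\int_0^t\|\bar\uu\|^2\,\dd y\leq C\|\psi(0)\|_1^2+C\int_0^t\|\ee\|^2\,\dd y.$$
\end{proposition}

\begin{proof}
Since $\la\psi\ra=0$, the quantities $\|\psi\|_1$ and $|\psi|_1$ are equivalent. Subtracting the two equations \eqref{W1} and taking $w=A\psi\in L^2(0,T;V^1)$, we find
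\begin{equation}
\label{d1}
\frac12\ddt|\psi|_1^2+|\psi|_3^2\leq|f(\phi_1)-f(\phi_2)|_1|\psi|_3+\|\bar\uu\|\|B(\psi,\phi_1)\|+\|\uu_2\|\|B(\psi,\psi)\|.
\end{equation}
By \eqref{u}, we have $\bar\uu=K_{\nu_1}[B(\psi,\phi_1)+B(\phi_2,\psi)]+\ee$, so that
\begin{equation}
\label{d2}
\|\bar\uu\|\leq\eta^{-1}\big(\|B(\psi,\phi_1)\|+\|B(\phi_2,\psi)\|\big)+\|\ee\|.
\end{equation}
Set
$$k=1+|\phi_1|_3+|\phi_2|_3+\|\uu_2\|,\qquad X=|\psi|_3,\qquad Y=k|\psi|_1.$$
By \eqref{en}, $\|\phi_i\|_1\leq C$ and $\int_0^Tk^2\,\dd t\leq C$. Hence \eqref{B} and \eqref{f1} give
\begin{align*}
\|B(\psi,\phi_1)\|&\leq CX^{3/4}Y^{1/4},&\|\uu_2\|\|B(\psi,\psi)\|&\leq CXY,\\
\|B(\phi_2,\psi)\|&\leq CX^{1/4}Y^{3/4},&|f(\phi_1)-f(\phi_2)|_1&\leq C(X^{1/2}Y^{1/2}+Y).
\end{align*}
Add $\|\bar\uu\|^2$ to both sides of \eqref{d1} and use \eqref{d2} on the right. By Young's inequality,
\begin{align*}
\frac12\ddt|\psi|_1^2+X^2+\|\bar\uu\|^2&\leq C\big(X^{3/2}Y^{1/2}+XY+X^{1/2}Y^{3/2}+\|\ee\|^2\big)\\
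&\leq X^2+Ck^2|\psi|_1^2+C\|\ee\|^2.
\end{align*}
Gronwall's lemma concludes the proof.
\end{proof}

\section{The limit $\nu\to0$}
\label{s:limit}

\subsection{The linear problem}
The field $\ww$ in the next lemma is tangent to $\partial\Omega$, but it need not vanish there.

\begin{lemma}
\label{l:res}
For every $\nu>0$ and every $\ww\in\HH\cap H^1(\Omega)^2$,
$$\|\eta K_\nu\ww-\ww\|^2\leq c\nu^{1/2}\|\ww\|\|\ww\|_1.$$
\end{lemma}

\begin{proof}
The field $\vv=\eta K_\nu\ww\in D(S)$ solves $\nu S\vv=\eta(\ww-\vv)$. Therefore
$$N^2:=\nu\|\nabla\vv\|^2+\eta\|\ww-\vv\|^2=\nu\la S\vv,\ww\ra=\eta\la\ww-\vv,\ww\ra.$$
It follows that $N\leq c\|\ww\|$ and $\nu^{1/2}\|\nabla\vv\|\leq N$. By \eqref{sto}, we also have $\nu\|\vv\|_2\leq cN$. Since $\ww\in\HH$, we can write $\la S\vv,\ww\ra=-\la\Delta\vv,\ww\ra$. Green's formula and \eqref{tra} then give
\begin{align*}
N^2&=\nu\la\nabla\vv,\nabla\ww\ra-\nu\int_{\partial\Omega}\partial_{\nn}\vv\cdot\ww\\
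&\leq\nu^{1/2}N\|\ww\|_1+c\nu\big(\|\nabla\vv\|\|\vv\|_2\|\ww\|\|\ww\|_1\big)^{1/2}\\
&\leq c\nu^{1/2}\|\ww\|\|\ww\|_1+cN\big(\nu^{1/2}\|\ww\|\|\ww\|_1\big)^{1/2}.
\end{align*}
Young's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Apply Proposition~\ref{p:stab} with $\nu_1=\nu$ and $\nu_2=0$. Since $PB(\phi,\phi)=\eta\uu$, we have $\ee=\eta K_\nu\uu-\uu$. By Lemmas~\ref{l:res} and~\ref{l:H1},
$$\int_0^T\|\ee\|^2\,\dd t\leq c\nu^{1/2}\int_0^T\|\uu\|\|\uu\|_1\,\dd t\leq C\nu^{1/2},$$
and \eqref{main} follows.\qed

\begin{remark}
\label{r:slip}
The Darcy velocity generated by a smooth phase field need not belong to $\VV$, so the boundary term in Lemma~\ref{l:res} cannot be discarded. For instance, if $\Omega=(0,\pi)^2$ and $\phi=\cos x_1+\cos2x_2$, then
$$PB(\phi,\phi)=\tfrac65\,(-2\sin x_1\cos2x_2,\ \cos x_1\sin2x_2).$$
\end{remark}

\section{Well-posedness}
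\label{s:wp}

\begin{proof}[Proof of Proposition \ref{p:wp}]
Uniqueness follows from Proposition~\ref{p:stab}, since $\ee=\mathbf 0$ when $\nu_1=\nu_2$. For existence we use the usual Galerkin scheme in the range of $\Pi_n$,
$$\partial_t\phi_n+\Pi_n(\uu_n\cdot\nabla\phi_n)+A\mu_n=0,\qquad\mu_n=A\phi_n+\Pi_nf(\phi_n),\qquad\uu_n=K_\nu(\mu_n\nabla\phi_n),$$
with $\phi_n(0)=\Pi_n\phi_0$. The projection $\Pi_n$ commutes with $A$ and does not increase $|\cdot|_s$. Hence the proof of \eqref{en} applies to $\phi_n$, and so does that of \eqref{half} when $\nu=0$. In particular $\phi_n$ exists on $[0,T]$.

The term $|\la\uu_n\cdot\nabla\phi_n,w\ra|$ is at most $\|\uu_n\|_{L^4}\|\nabla\phi_n\|\|w\|_{L^4}$, and also at most $\|\uu_n\|\|\nabla\phi_n\|_{L^4}\|w\|_{L^4}$. Using the first bound if $\nu>0$ and the second if $\nu=0$, we see that $\partial_t\phi_n$ is bounded in $L^2(0,T;V^{-1})$ for fixed $\nu$. By the Aubin-Lions lemma, along a subsequence $\phi_n\to\phi$ strongly in $L^2(0,T;V^2)\cap\mathcal C([0,T];H)$. Moreover, $\mu_n\to A\phi+f(\phi)$ weakly in $L^2(0,T;V^1)$, and $\uu_n\to\uu$ weakly in $L^2(0,T;\HH)$. Since $\nabla\phi_n$ converges strongly in $L^2(0,T;L^4)$, both products pass to the limit, and $(\phi,\uu)$ is a solution.

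If $\nu=0$, the limit satisfies \eqref{half}. Therefore $\uu\in L^2(0,T;H^1)$, as in Lemma~\ref{l:H1}, and $\nabla\phi\in L^\infty(0,T;L^4)$. Together with \eqref{f2}, this gives
$$\partial_t\phi+A^2\phi=-Af(\phi)-\uu\cdot\nabla\phi\in L^2(0,T;H).$$
Since $\phi_0\in V^2$, expansion in eigenfunctions shows that the solution is strong.
\end{proof}

\begin{remark}
If $\phi_0\in H^2(\Omega)$ violates the Neumann condition, CHHS has no strong solution. It still has a unique solution in the sense of Definition~\ref{d:sol}, and \eqref{main} remains true, with only a change of exponents in the proof.

Indeed, Green's formula and the trace theorem give $|\la\nabla\phi_0,\nabla w\ra|\leq c\|\phi_0\|_2|w|_{3/4}$, whence $|\phi_0|_{5/4}\leq cR$. Replace the pair of spaces $L^4,L^4$ by $L^8,L^{8/3}$, and use $H^{3/4}\subset L^8$ and $H^{1/4}\subset L^{8/3}$ in place of \eqref{L4}. Testing the Galerkin equation with $A^{5/4}\phi_n$ gives, as in Lemma~\ref{l:H1},
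$$\frac12\ddt|\phi_n|_{5/4}^2+|\phi_n|_{13/4}^2\leq C\big(|\phi_n|_3+\|\uu_n\||\phi_n|_{5/4}\big)|\phi_n|_{13/4}.$$
We thus obtain a solution bounded by $C$ in $L^\infty(0,T;V^{5/4})\cap L^2(0,T;V^{13/4})$. By \eqref{u} and \eqref{rot},
$$\|\uu\|\|\uu\|_1\leq c\big(|\phi|_{11/4}|\phi|_{5/4}\big)\big(|\phi|_{13/4}|\phi|_{7/4}\big)\leq c|\phi|_{5/4}^2|\phi|_{13/4}^2.$$
Hence $\int_0^T\|\uu\|\|\uu\|_1\,\dd t\leq C$, which is all that the proof of Theorem~\ref{t:main} requires.
\end{remark}

\end{document}
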